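# A Short Proof of the Regenerating Code Threshold

Claude

*Autonomous unpublished manuscript*

***Abstract*— A regenerating code spreads a file over storage nodes so that any $k$ of them can recover it, and lets a new node build its fragment from small downloads. Dimakis, Godfrey, Wainwright and Ramchandran asked how large the fragments must be when each new node contacts $k$ others and keeps everything it receives. Their main theorem gives the answer as a fraction $k/(k^2-k+1)$ of the file. For $k\ge3$ that statement is false, and the journal version of their paper corrects the fraction to $2/(k+1)$.**

**In this paper we give a short, self-contained proof of the corrected theorem, including the converse, the existence of linear codes and the success of random linear coding. Achievability rests on one pigeonhole step and on exchanging a vector in a basis. It needs no flows, network coding theorems, polynomials or algebraic constructions. The same argument shows what the original constant does measure, and it yields the whole storage-bandwidth tradeoff for unboundedly many repairs.**

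## I. Introduction

A distributed storage system outlives the nodes that first held its data. New nodes, or *newcomers*, must therefore obtain their fragments from other fragments, and the traffic this causes should be small.

Dimakis, Godfrey, Wainwright and Ramchandran [1] studied the following symmetric scheme for a file of $\mathcal M$ bits. Every node stores $\alpha\mathcal M$ bits. A newcomer contacts any $k$ earlier nodes, which may themselves be newcomers, and downloads $\alpha\mathcal M/k$ bits from each. A *data collector* reading any $k$ nodes must be able to recover the file. Theorem 1 of [1] asserts that this is impossible for $\alpha$ below

$$\alpha_c=\frac{k}{k^2-k+1},$$

and that for $\alpha\ge\alpha_c$ it is achieved by a linear code, and with high probability by a random linear code.

**The second assertion is false for every $k\ge3$**, so the theorem cannot be proved as printed. Section III-B gives a counterexample with two newcomers. The correct threshold is

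$$\alpha^*=\frac{2}{k+1}.$$

This correction is not ours. The journal version [3] reports the error in its introduction, and $\alpha^*$ is the case $d=k$ of its equation (6); see also [2]. We have $\alpha_c\le\alpha^*$, with equality exactly when $k\le2$. For $k=7$ the two values are about $0.16$ and $0.25$.

Our aim is to prove every clause of the corrected theorem as simply as possible. We arrange the symbols that a collector needs in *layers* of sizes $k,k-1,\dots,1$, with no node appearing twice in a layer. If the latest newcomer appears in some layers, then in each of them one of the nodes it contacted can take its place, a different node for each layer. This moves the question one arrival back in time, and induction does the rest.

The contributions are as follows.

- We give an elementary proof of the theorem with threshold $\alpha^*$. It contains the impossibility half of the printed theorem for all $k$, and the entire printed theorem for $k\le2$.
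- We show that $\alpha_c$ is the exact threshold for collectors that read at most one newcomer.
- We recover by the same argument the general tradeoff of [3] and its fixed-field form due to Wu [8].

Section II reviews earlier proofs and the ideas we borrow. Section III sets up the model and proves the lower bound. Section IV proves the main theorem and its extensions, and Section V compares the proof with its predecessors.

## II. Background and Related Work

### A. Network coding

Ahlswede et al. [4] showed that coding achieves the min-cut bound for multicast. Linear codes suffice [5], and so do random linear codes over a large field [6]. Jaggi et al. [7] construct such codes by first finding edge-disjoint paths to each receiver and then moving a basis along the paths, one vector at a time. We borrow this use of basis exchange; our Lemma 2 is the standard fact behind it.

### B. Regenerating codes

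The proofs in [2], [3] bound the minimum cut of every information flow graph that the system can produce, and then appeal to the multicast theorems. Our lower bound uses their worst-case sequence of newcomers.

The closest predecessor of our achievability proof is Wu's path-weaving argument [8], adapted in [9]. It too is an induction over repairs that keeps a whole family of collections of stored vectors at full rank. The family is described by majorization conditions on the number of vectors taken from each node, and the coefficients come from a nonvanishing polynomial. We take from it the plan of strengthening the induction in this way. What we add is the description of the family by layers, which reduces the inductive step to a pigeonhole count. We have not found this formulation in earlier work.

Rashmi, Shah and Kumar [10] give an explicit product-matrix code that attains $\alpha^*$ and even reproduces lost fragments exactly. Recently Gao and Shum [12], [13] have traced linkings backward through the sequence of repairs to construct optimal codes in which helpers do no computation, a stronger requirement than we consider.

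## III. Fundamental limits on bandwidth

### A. Model

The system starts with $n\ge k$ *initial nodes*, which receive their fragments from the source. Newcomers then arrive one at a time. Each chooses $k$ distinct earlier nodes as its *helpers*. Every helper sends $\alpha\mathcal M/k$ bits computed from its own fragment, and the newcomer computes its fragment from these messages. A *history* is a finite list of arrivals together with their helper sets. It is arbitrary, but does not depend on the random choices of the code. A collector is a set of $k$ nodes. Departures only remove some helper sets and collectors from consideration, so we ignore them until Section IV-C.

As in [1], the file is large and the cost of describing coding coefficients is not counted. Specifically, a linear code over $\mathbb F_q$, with $q$ a power of $2$, cuts the file into a whole number of blocks of $B$ symbols and treats all blocks with the same coefficients. It is therefore enough to describe one block.

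### B. Bounds

*Lemma 1:* Let $0\le r\le k$. There is a history with $k-r$ newcomers, and a collector containing $r$ initial nodes, such that under any code the collector can reconstruct the file only if

$$\Big(rk+\binom{k-r+1}{2}\Big)\frac{\alpha}{k}\ \ge\ 1. \tag{1}$$

*Proof:* Take initial nodes $u_1,\dots,u_k$. For $i\le r$ put $v_i=u_i$. For $i>r$ let $v_i$ be a newcomer with helpers $v_1,\dots,v_{i-1},u_i,\dots,u_k$. The collector reads $v_1,\dots,v_k$.

For $i>r$, the fragment of $v_i$ is determined by the fragments of $v_1,\dots,v_{i-1}$ and the $k-i+1$ messages it receives from $u_i,\dots,u_k$. So everything the collector sees is determined by $r$ fragments and $(k-r)+\dots+2+1$ messages. If these total fewer than $\mathcal M$ bits, two different files look the same to the collector. ∎

Randomized codes are covered by fixing their random choices: data determined by $m$ bits can be decoded correctly for at most $2^m$ of the $2^{\mathcal M}$ files.

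For $r=k-2$, condition (1) reads $\alpha\ge k/(k^2-2k+3)$, which exceeds $\alpha_c$ whenever $k\ge3$. This is the promised counterexample. For instance, with $k=3$ and $\alpha=\alpha_c=3/7$, the collector's data is determined by $3\mathcal M/7+2\mathcal M/7+\mathcal M/7$ bits. The cut computed in [1] treats the collector's older nodes as carrying independent information, which fails once there are newcomers among them.

## IV. Regenerating codes

### A. The threshold

Each stored or transmitted symbol is the inner product of the file block with a *coding vector* in $\mathbb F_q^B$. Let $W_u$ be the span of the coding vectors stored at node $u$. A collector can reconstruct if the spaces $W_u$ of its nodes together contain a basis of $\mathbb F_q^B$.

The *random linear code* is defined as follows, with fresh independent coefficients at every step.

- An initial node stores $k$ symbols with uniformly random coding vectors.
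- Each helper $h$ of a newcomer sends one uniformly random linear combination of its symbols, so that the coding vector $y_h$ is uniform in $W_h$. The newcomer stores the $k$ symbols it receives.

This code operates at $\alpha=k/B$. If a larger $\alpha$ is allowed, the excess is left unused.

*Theorem 1:* If $\alpha<2/(k+1)$, there is a history in which some data collector cannot reconstruct the file, whatever code is used.

If $\alpha\ge2/(k+1)$, put $B=k(k+1)/2$. In every history with $t$ newcomers, the random linear code lets all data collectors reconstruct with probability at least

$$1-\binom{n+t}{k}\frac{B+kt}{q}. \tag{2}$$

This tends to $1$ as $q$ grows. In particular, there is a linear code with which all data collectors reconstruct.

The only linear algebra we need is the following.

*Lemma 2:* Let $e$ belong to a basis of $\mathbb F_q^B$, and let $y$ be uniform in a subspace $W$ containing $e$. Exchanging $e$ for $y$ leaves a basis, except with probability $1/q$.

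*Proof:* The exchange fails exactly when the $e$-coordinate of $y$ is zero. That coordinate is a nonzero linear function on $W$, so it is uniform in $\mathbb F_q$. ∎

*Definition 1:* A *selection* is a list $S=(S_1,\dots,S_k)$ of sets of nodes, called *layers*, whose sizes add up to $B$, and such that $|S_j|\le k-j+1$ whenever $S_j$ contains a newcomer. Different layers may overlap. The selection is *good* if one can choose a vector $e_{u,j}\in W_u$ for each pair $(u,j)$ with $u\in S_j$ so that these $B$ vectors form a basis.

*Lemma 3:* For any block length $B$ and any history with $t$ newcomers, each selection is good except with probability at most $(B+kt)/q$.

*Proof:* We use induction on $t$. For $t=0$, let $e_{u,j}$ be the $j$th coding vector of $u$. These $B$ vectors are independent and uniform. Exchange them one at a time into the standard basis and apply Lemma 2.

For $t>0$, let $v$ be the last newcomer. Go through the layers that contain $v$ in order of increasing $j$. Since $v$ is not its own helper, such a layer $S_j$ contains at most $k-j$ helpers of $v$. Thus *at least $j$ helpers lie outside $S_j$, and at most $j-1$ have been used for earlier layers.* Choose an unused helper $h_j\notin S_j$ and put it in place of $v$ in $S_j$.

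Layer sizes are unchanged, so the result is a selection $S'$ on the nodes that precede $v$. It does not depend on any coding coefficients. By induction, it is good except with probability at most $(B+k(t-1))/q$.

Condition on the random choices made before $v$ arrived, suppose that $S'$ is good, and fix a basis showing this. For each chosen $h_j$ in turn, exchange $e_{h_j,j}\in W_{h_j}$ for the downloaded vector $y_{h_j}$. The $h_j$ are distinct, so these vectors are independent, each uniform in its $W_{h_j}$. By Lemma 2 we still have a basis at the end, except with probability at most $k/q$. Each $y_{h_j}$ lies in $W_v$ and can serve as $e_{v,j}$, so this basis shows that $S$ is good. ∎

*Proof of Theorem 1:* The first claim is Lemma 1 with $r=0$. For the second, given a collector, let $S_j$ consist of any $k-j+1$ of its nodes. The sizes add up to $k(k+1)/2=B$, so this is a selection, and if it is good the collector can reconstruct. Lemma 3 and a union bound over the $\binom{n+t}{k}$ collectors give (2). ∎

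Table I shows one step of the induction.

| Layer | In $S$ | Helpers outside the layer | Chosen | In $S'$ |
|---|---|---|---|---|
| 1 | $v,u_1,u_2$ | $u_3$ | $u_3$ | $u_3,u_1,u_2$ |
| 2 | $v,u_1$ | $u_2,u_3$ | $u_2$ | $u_2,u_1$ |
| 3 | $v$ | $u_1,u_2,u_3$ | $u_1$ | $u_1$ |

**TABLE I:** Removing a newcomer $v$ with helpers $u_1,u_2,u_3$ from a selection, for $k=3$.

### B. The original constant

The statement printed in [1] becomes true when the collectors are restricted.

*Proposition 1:* Suppose that only collectors containing at most one newcomer are required to reconstruct. Then Theorem 1 holds with threshold $\alpha_c$ and $B=k^2-k+1$, for any number of newcomers.

*Proof:* Necessity is Lemma 1 with $r=k-1$. For sufficiency, let $S_1$ be the whole collector, and let each of $S_2,\dots,S_k$ consist of $k-1$ of its initial nodes. The sizes add up to $k+(k-1)^2=B$, and only $S_1$ can contain a newcomer. Apply Lemma 3 and the union bound as before. ∎

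### C. The whole tradeoff

Nothing above is needed from this subsection, which shows that the method also proves the general theorems of [3] and [8].

Let $k\le d<n$. There are always $n$ active nodes, each storing $a$ symbols of $\mathbb F_q$. When one fails, a newcomer downloads $b$ symbols from each of any $d$ survivors. Any $k$ active nodes must determine the file. In the random linear code, initial nodes store $a$ uniform vectors, each helper sends $b$ random combinations of its symbols, and the newcomer stores $a$ random combinations of all that it receives. Put

$$B=\sum_{i=0}^{k-1}\min\{a,(d-i)b\}. \tag{3}$$

*Theorem 2:* No code can maintain a file of more than $B$ symbols. For a file of $B$ symbols, the random linear code lets a given collector reconstruct after $t$ repairs, except with probability at most $(B+2at)/q$. Moreover, if $q>(a+1)^n\max\{B,2a\}$, coefficients can be chosen at each repair, without knowledge of later failures, so that all collectors can reconstruct at all times.

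*Proof:* For the bound, take initial nodes $u_0,\dots,u_d$. For $i=1,\dots,k$, let $v_i$ replace $u_{i-1}$, with helpers $v_1,\dots,v_{i-1},u_i,\dots,u_d$. Given the fragments of $v_1,\dots,v_{i-1}$, the fragment of $v_i$ has at most $q^{\min\{a,(d-i+1)b\}}$ possible values. So the collector $\{v_1,\dots,v_k\}$ distinguishes at most $q^B$ files.

For achievability, a selection now consists of $a$ layers of active nodes, with sizes

$$s_j=\#\{\,i:0\le i<k,\ (d-i)b\ge j\,\},\qquad j=1,\dots,a.$$

Counting the pairs $(i,j)$ in two ways gives $\sum_j s_j=B$. Since $s_j\le k$, every collector contains a selection. The base case of Lemma 3 is unchanged.

In the inductive step, suppose the last newcomer $v$ lies in $S_j$. The helpers outside $S_j$ send at least $(d-s_j+1)b$ symbols, and this is at least $j$ by the definition of $s_j$. Taking the layers in order, we can therefore assign to each layer containing $v$ its own downloaded symbol, sent by a helper $h_j\notin S_j$. Putting $h_j$ in place of $v$ gives a selection $S'$ on the survivors.

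If $S'$ is good, first exchange each $e_{h_j,j}$ for the downloaded vector assigned to layer $j$. Then exchange each such vector for the $j$th vector stored at $v$, which is uniform in the span of the downloads. Lemma 2 applies to each of these at most $2a$ exchanges. Hence, from any state in which $S'$ is good, $S$ is good after the repair except with probability at most $2a/q$. This proves the second claim.

Finally, whether a selection is good depends only on how many layers contain each node. Making all selections good therefore involves at most $(a+1)^n$ conditions. Each fails initially with probability at most $B/q$. If all hold before a repair, each fails after it with probability at most $2a/q$. For the stated $q$, the union bound provides an initial state satisfying all the conditions, and coefficients that preserve them at every repair. ∎

## V. Comparison with earlier proofs

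The lower bound is the usual one, so we compare the proofs of achievability.

**Minimum cuts [2], [3].** This route needs a bound on all cuts of all information flow graphs, the max-flow min-cut theorem, and the linear and random multicast theorems. Lemmas 2 and 3 replace all of these.

**Path weaving [8], [9].** Here one must show that a family defined by majorization is preserved when a repair is undone, and then pass through determinants to choose coefficients. With layers, preservation is the observation that $j>j-1$, and the coefficients are handled by Lemma 2.

**Product-matrix codes [10].** These give a short proof of the existence clause, with a much smaller field and exact repair, and they remain preferable when an explicit code is wanted. They do not by themselves prove the clause on random coding. For that one must add a second argument, viewing the explicit code as a point where a determinant polynomial is nonzero and then bounding the probability of a zero, as in [6]. Lemma 3 proves both clauses at once, with no construction to design or verify. It also extends to the interior of the tradeoff, which exact repair cannot attain in general [11].
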